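# When does a Schur function in reciprocal variables factorize?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Krattenthaler showed that a Schur function of rectangular shape, evaluated at $x_1,x_1^{-1},\dots,x_n,x_n^{-1}$, is a product of two classical group characters. Ayyer and Behrend extended this to self-complementary shapes. We determine all shapes for which an identity of this form holds. We then consider factorizations into arbitrary Laurent polynomials. For $n=2$ we prove that, for every shape that is not self-complementary, at most one irreducible factor remains after explicit binomials are removed. For each $n\ge3$ we prove the same for an explicit set of shapes of density one.

## 1. Introduction

The aim of this paper is to find out how far the factorization theorem of Ciucu and Krattenthaler [4] can be extended. (Definitions are given in Section 2.) Write $s_\lambda(\mathbf x,\bar{\mathbf x})$ for $s_\lambda(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$. In its uniform version, their theorem says that

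$$\prod_{i=1}^n\big(x_i^{1/2}+x_i^{-1/2}\big)\; s_\lambda(\mathbf x,\bar{\mathbf x})=so_\mu(\mathbf x)\,o^{even}_\nu(\mathbf x) \tag{1.1}$$

for $\lambda=(M^n)$, $\mu=((\frac M2)^n)$ and $\nu=((\frac{M+1}2)^n)$. This case had been noted without proof by Okada [9]. Ayyer and Behrend [1] proved (1.1) for all self-complementary $\lambda$, and Ayyer and Fischer [2] gave a bijective proof and a skew version. Alphabets involving roots of unity are treated in [3, 8]. To our knowledge, no converse to these factorizations of $s_\lambda(\mathbf x,\bar{\mathbf x})$ has been proved.

We begin with identities of the form (1.1). Throughout, $n\ge2$ and $\lambda$ is a partition with at most $2n$ parts. We put

$$\ell_t=\lambda_t+2n-t,\qquad L=L(\lambda)=\{\ell_1>\dots>\ell_{2n}\},\qquad g_t=\ell_t-\ell_{t+1}.$$

A set is *symmetric* if it is a translate of its negative, and *almost symmetric* if it becomes symmetric when one element is deleted. Thus $L$ is symmetric exactly when $\lambda$ is self-complementary.

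**Theorem 1.** *Let each of $\mu,\nu$ be a partition or a half-partition with $n$ parts, and put $K=\{\mu_t+n-t+\frac12\}$ and $K'=\{\nu_t+n-t\}$. Then (1.1) holds if and only if*

1. *$K\cup(-K')$ is a translate of $L$ or of $-L$, and*
2. *either $K'=K$, or $K'$ arises from $K$ by replacing one element by $0$.*

*In particular, $\lambda$ admits an identity (1.1) if and only if $L$ is symmetric or almost symmetric.*

The "if" part is [1, Theorem 1] when $K'=K$. It follows from [1, Theorem 2] when the replaced element is the largest one, and the determinant argument of [1] also yields the remaining cases. An example of these, for $n=3$, is

$$s_{(3,3,2,2,2)}(\mathbf x,\bar{\mathbf x})=sp_{(1,1)}(\mathbf x)\,o^{even}_{(2)}(\mathbf x).\tag{1.2}$$

The main content of Theorem 1 is the "only if" part.

It is harder to exclude factors that are not characters, and some such factors do occur. Let $d$ be the greatest common divisor of the differences of $L$, and $d_t$ that of the differences of $L\setminus\{\ell_t\}$. Define

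$$V_L(X)=(X^d-1)^2\prod_{t=1}^{2n}\frac{X^{d_t}-1}{X^d-1},\qquad B_L=\prod_{i=1}^n(x_i^{2d}-1)\prod_{i<j}V_L(x_ix_j)V_L(x_i/x_j).$$

By Lemma 1 below, there is a Laurent polynomial $Q_\lambda$ with

$$s_\lambda(\mathbf x,\bar{\mathbf x})=\frac{B_L}{B_{L(\emptyset)}}\;Q_\lambda(\mathbf x).\tag{1.3}$$

The first factor is an explicit product of binomials. It equals $1$ unless some $2n-1$ elements of $L$ are congruent modulo a prime. The next two theorems say that (1.3) gives the complete factorization in $\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]$.

**Theorem 2.** *Let $n=2$, and suppose that $\lambda$ is not self-complementary. If $(g_1,g_2,g_3)$ or its reverse is a multiple of $(1,1,2)$ or of $(2,1,3)$, then $Q_\lambda$ is a monomial. In all other cases $Q_\lambda$ is irreducible and is not a binomial.*

**Theorem 3.** *Let $n\ge3$, and put $(p,q,r)=(g_{n-1},g_n,g_{n+1})$. Suppose that $p\ne r$, that $p$ divides none of $g_{n-2},\,q,\,q+r$, and that $r$ divides none of $g_{n+2},\,q,\,p+q$. Then $Q_\lambda$ is irreducible.*

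The hypothesis involves only the six middle parts of $\lambda$. Among pairs of integers in $[1,N]$, there are $O(N\log N)$ in which one divides the other. Hence, for fixed $n$, Theorem 3 covers all but a proportion $O(\log N/N)$ of the shapes with $\lambda_1\le N$. For instance, $s_{(4,4,3,3)}(\mathbf x,\bar{\mathbf x})$ is irreducible for $n=3$. For $n\geq3$ we do not settle irreducibility for the remaining shapes; see Section 6.

The theorems are proved in Section 4. Theorem 3 is deduced from Theorem 2, which rests on the study of a rational function of one variable in Section 3. Section 5 translates the results to rhombus tilings.

Several ideas are borrowed. Leading coefficients and the arithmetic of roots of unity were used by Rajan [11] to prove the irreducibility of Weyl characters. The link between factors of $f(y)-f(z)$ and decompositions of $f$ goes back at least to Fried [6]. Marín [8] combines top-degree terms with a uniqueness theorem for products of Schur functions in order to prove a vanishing criterion, and our proof of Theorem 1 uses the same combination.

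## 2. Classical group characters

A *half-partition* is a non-increasing sequence of elements of $\{\frac12,\frac32,\dots\}$. Partitions may have zero parts. For $K=\{k_1>\dots>k_n\}$ let

$$a_K=\det_{1\le h,t\le n}(x_h^{k_t}),\qquad D^\pm_K=\det_{1\le h,t\le n}(x_h^{k_t}\pm x_h^{-k_t}).$$

With $\Delta=\prod_{i<j}(x_i+x_i^{-1}-x_j-x_j^{-1})$, the odd orthogonal, symplectic and even orthogonal characters are (see [7, §24.2] or [1, §2])

$$so_\mu=\frac{D^-_{\{\mu_t+n-t+1/2\}}}{\Delta\prod_i(x_i^{1/2}-x_i^{-1/2})},\qquad sp_\mu=\frac{D^-_{\{\mu_t+n-t+1\}}}{\Delta\prod_i(x_i-x_i^{-1})},\qquad o^{even}_\nu=\frac{D^+_{\{\nu_t+n-t\}}}{\Delta}.$$

The last expression is to be halved if $\nu_n=0$. Note that $so_{\mu+1/2}=\prod_i(x_i^{1/2}+x_i^{-1/2})\,sp_\mu$.

We write $F\doteq G$ if $F/G$ is a non-zero constant times a monomial. Let $v(x)$ be the row $(x^\ell)_{\ell\in L}$, and let $A_L$ be the determinant with rows $v(x_1),v(x_1^{-1}),\dots,v(x_n),v(x_n^{-1})$. Then

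$$s_\lambda(\mathbf x,\bar{\mathbf x})=\frac{A_L}{A_{L(\emptyset)}},\qquad A_{L(\emptyset)}=\pm\Delta^2\prod_i(x_i-x_i^{-1})\doteq B_{L(\emptyset)}.\tag{2.1}$$

Up to sign, $A_L$ does not change when $L$ is translated or negated. Let $F^{\rm top}$ denote the homogeneous component of $F$ of highest degree. Laplace expansion gives

$$A_L^{\rm top}=\pm a_Ta_{T'},\qquad T=\{\ell_1,\dots,\ell_n\},\quad T'=\{-\ell_{2n},\dots,-\ell_{n+1}\}.\tag{2.2}$$

We use two published results.

**Theorem A** (Dvornicich and Zannier [5]; Rajan [11, Theorem 2]). *Let $T$ be a set of $n\ge3$ integers, and let $e$ be the greatest common divisor of its differences. Then $a_T/\prod_{i<j}(x_i^e-x_j^e)$ is either a monomial or an irreducible Laurent polynomial over $\mathbb C$.*

**Theorem B** (Rajan [10]). *A tensor product of non-trivial finite-dimensional irreducible representations of a complex simple Lie algebra determines its factors up to order.*

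## 3. Auxiliary results

**Lemma 1.** *$B_L$ divides $A_L$. Hence $Q_\lambda\doteq A_L/B_L$ is a Laurent polynomial.*

*Proof.* We have $\gcd(d_s,d_t)=d$ for $s\ne t$. So $\zeta$ is a double root of $V_L$ if all the $\zeta^{\ell}$, $\ell\in L$, are equal. It is a simple root if all but exactly one are equal, and otherwise it is not a root.

Put $x_i=\zeta x_j$, let $\gamma$ be the common value, and form the rows $v(x_i)-\gamma v(x_j)$ and $v(x_i^{-1})-\gamma^{-1}v(x_j^{-1})$. In the first case both vanish, so $(x_i-\zeta x_j)^2$ divides $A_L$. In the second case both are supported in the same single column, so $x_i-\zeta x_j$ divides $A_L$. The same holds with $x_j^{-1}$ in place of $x_j$. Finally, $v(\eta)$ and $v(\eta^{-1})$ are proportional if $\eta^{2d}=1$. ∎

Let $U_m$ be the group of $m$-th roots of unity, and $\overline{\mathbb Z}$ the ring of algebraic integers. Call two distinct roots of unity *neighbours* if their quotient has prime power order. We use the following standard facts.

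- Two roots of unity are congruent modulo a maximal ideal $\mathfrak p$ of $\overline{\mathbb Z}$ if and only if the order of their quotient is a power of the residue characteristic. In particular, the difference of two distinct non-neighbours is a unit.
- If $\zeta$ and $\zeta'$ have the same order, then $1-\zeta$ and $1-\zeta'$ are associates.
- In a factorization over $\mathbb C$ of a Laurent polynomial with integer coefficients, the factors can be scaled to have coefficients in $\overline{\mathbb Z}$ (Gauss's lemma). We always scale them in this way.

**Lemma 2.** *Let $S\neq\emptyset$ be the complement in $U_m$ of a union of subgroups. Then $S$ contains all generators of $U_m$, and any two elements of $S$ are joined by a chain of neighbours in $S$.*

*Proof.* Given $\zeta\in S$, replace its primary components one at a time by those of a fixed generator. Each new order is a multiple of the previous one, so we never leave $S$. ∎

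For the rest of this section, $p,q,r$ are positive integers with $\gcd(p,q,r)=1$ and $p\ne r$, and

$$f(y)=y^{-q}\,\frac{(1-y^{p+q})(1-y^{q+r})}{(1-y^p)(1-y^r)}.\tag{3.1}$$

This function is symmetric in $p$ and $r$, and $f(1/y)=f(y)$. A common root of the numerator and the denominator has the same multiplicity in both, namely $2$ for $y=1$ and $1$ otherwise. So the poles of $f$ other than $0$ and $\infty$, which we call *finite poles*, are the elements of

$$P=U_p\setminus(U_q\cup U_{q+r}),\qquad R=U_r\setminus(U_q\cup U_{p+q}).$$

They are simple, except for the double poles $P\cap R=U_{\gcd(p,r)}\setminus\{1\}$. If there are double poles, then the roots of unity of order $\max(p,r)$ are simple poles.

Write $f=\mathcal N/\mathcal D$ with coprime monic polynomials, and put

$$\Phi(y,z)=\mathcal N(y)\mathcal D(z)-\mathcal D(y)\mathcal N(z)=(z-y)(yz-1)\,\Psi(y,z).$$

A *branch* is a Puiseux series $z$ in $y$ with $f(z)=f(y)$. For each $\omega\in U_q$ there is a branch $z=\omega y+\cdots$, which is a power series, and its reciprocal is also a branch. The other branches tend to the finite poles as $y\to0$, one to each simple pole and two to each double pole. The polynomial $\Phi$ is squarefree, and its irreducible factors partition the set of branches.

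**Lemma 3.** *(a) All branches with limit in $P$ belong to one irreducible factor of $\Phi$, and likewise for $R$. If $\gcd(p,r)>1$, these two factors coincide.*

*(b) Let $\gcd(p,r)=1$, let $F$ divide $\Phi$, and let $\zeta\in P$. Then $F(\zeta,z)$ vanishes either everywhere or nowhere on $R$.*

*Proof.* Of two neighbours, one is a power of the other. But no power of a finite pole is a zero of $f$, since it is a root of the denominator in (3.1). Likewise no power of a zero is a pole. Hence $\mathcal N(\zeta)$ is a unit for every finite pole $\zeta$. If $\Phi=F\tilde F$, then

$$F(y,\zeta)\tilde F(y,\zeta)=-\mathcal N(\zeta)\mathcal D(y).$$

Thus each factor on the left is a unit times a monic divisor of $\mathcal D(y)$.

(a) It follows that $\tilde F(0,\zeta)$ is zero or a unit. So it vanishes at a finite pole if and only if it vanishes at the neighbouring poles.

Let $F$ be the irreducible factor containing the branch at a simple pole $\zeta_0$. As $\Phi(0,z)=\mathcal D(z)$, we have $\tilde F(0,\zeta_0)\ne0$. Therefore no branch of $\tilde F$ tends to a pole joined to $\zeta_0$ by a chain of neighbouring poles. Now apply Lemma 2 to $P$ and to $R$, and recall that these sets meet if $\gcd(p,r)>1$.

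(b) Two neighbours in $R$ are congruent modulo some $\mathfrak p$ whose residue characteristic divides $r$, and hence does not divide $p$. Modulo $\mathfrak p$, the root $\zeta$ is not congruent to any other root of $\mathcal D$. So, for $\zeta'\in R$, we have $F(\zeta,\zeta')=0$ if and only if $F(\zeta,\zeta')\in\mathfrak p$. Again Lemma 2 applies. ∎

Next put $\tilde\Phi(t,X)=t^{-q}\Phi(t/X,tX)\in\mathbb Z[t,X^{\pm1}]$. Then $\tilde\Phi(0,X)=X^q-X^{-q}$, which has simple roots.

**Lemma 4.** *The points $(0,\eta)$, $\eta\in U_{2q}\setminus U_2$, lie on one irreducible factor of $\tilde\Phi$. Consequently, the branches $z=\omega y+\cdots$ with $\omega\in U_q\setminus\{1\}$ belong to one irreducible factor of $\Phi$. Moreover, $f(\omega y)\ne f(y)$ for these $\omega$.*

*Proof.* We may assume $p<r$. Let $\omega=\eta^2$. From (3.1),

$$\frac{f(\omega y)}{f(y)}=\begin{cases}1-(1-\omega^p)y^p+\cdots&\text{if }\omega^p\ne1,\\ 1-(1-\omega^r)y^r+\cdots&\text{if }\omega^p=1.\end{cases}$$

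Let $c$ be $1-\omega^p$ in the first case and $1-\omega^r$ in the second. Then $c\ne0$, which proves the last assertion. Also, $c$ is an associate of the lowest coefficient of $\tilde\Phi(t,\eta)$.

Write $\tilde\Phi=(X^2-1)F\tilde F$, where $F$ is the irreducible factor through $(0,\eta)$. Up to a unit, $\tilde F(0,\eta)$ is the product of $\eta-\eta'$ over those $\eta'\in U_{2q}\setminus U_2$ with $F(0,\eta')\ne0$. Comparing lowest coefficients at $X=\eta$, we see that this product divides $c/(1-\eta^2)$ in $\overline{\mathbb Z}$.

Let $a=\gcd(p,q)$. If $\eta\in U_{2a}$, then $c/(1-\eta^2)$ is a unit, because $\gcd(a,r)=1$. So all neighbours of $\eta$ in $U_{2q}\setminus U_2$ lie on $F$.

If $\eta\notin U_{2a}$, then $c/(1-\eta^2)$ is an associate of $(1-\eta^{2a})/(1-\eta^2)$. Suppose that some $\eta'\in U_{2q}\setminus U_2$ with $\eta'\equiv\eta\pmod{\mathfrak p}$ does not lie on $F$. Then $\mathfrak p$ contains this quotient, so $\eta\equiv\eta''$ for some $\eta''\in U_{2a}\setminus U_2$. By the first case, $\eta$ and $\eta'$ both lie on the factor through $\eta''$, a contradiction.

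Thus neighbours always lie on the same factor, and Lemma 2 completes the proof. ∎

We now exclude two kinds of decomposition of $f$.

**Lemma 5.** *Suppose that $f=h+S(h)$, where $h$ and $S\ne0$ are rational functions with $h(1/y)=h(y)$, $h(0)=\infty$ and $S(\infty)=0$. Then neither of the following holds:*

*(i) $q\ge2$ and $h$ has no finite pole;*

*(ii) $\gcd(p,r)=1$, and the set of finite poles of $h$ is non-empty and equal to $P$ or to $R$.*

*Proof.* (i) Assume $p<r$, and let $\sum c_jy^j$ be the expansion of $f$ at $0$. The function $h$ is a Laurent polynomial of degree $q$, so $S(h)=O(y^q)$. Hence $c_j=c_{-j}$ for $0<j<q$.

If $p\ge q$, this forces $h=y^q+c_0+y^{-q}$. Then $f(\omega y)=f(y)$ for $\omega\in U_q$, contrary to Lemma 4. So $p<q$.

Since $S$ has a pole, $f$ has at least $2q$ finite poles, counted with multiplicity. Thus $2q\le|P|+|R|<p+r$. It follows that $r>q$ and $R\ne\emptyset$, and the latter gives $r\ne p+q$. Expanding (3.1), we now find that $c_{-p}$ is $1$ if $p\mid q$ and $0$ otherwise, while $c_p=c_{-p}-1$. This is a contradiction.

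(ii) By symmetry, let the set be $P$. The function $g=S(h)=f-h$ vanishes at $0$, at $\infty$ and on $P$. Its poles are simple and lie in $R$. So $(1-y^r)g$ is a polynomial of degree less than $r$, and it agrees with $(1-y^r)f$ on $U_r$.

Choose $0\le s<r$ with $ps\equiv q\pmod r$. For $y\in U_r\setminus\{1\}$ and $w=y^p$, the value of $(1-y^r)f$ is

$$w^{-s}\frac{(1-w^{s+1})(1-w^s)}{1-w}=\sum_{k=1}^s(w^{-k}-w^k).$$

The sum also gives the correct value $0$ at $y=1$. The terms $k$ and $r-k$ cancel, so $s$ may be replaced by $m=\min(s,r-1-s)<r/2$. With $n_k=\lfloor kp/r\rfloor$ and $j_k=kp-rn_k$, we obtain

$$(1-y^r)g(y)=\sum_{k=1}^m\big(y^{r-j_k}-y^{j_k}\big).$$

As $g\ne0$, we have $m\ge1$, and so $r\ge3$.

Now let $y$ be the generator of $U_p$ with $y^r=e^{2\pi i/p}$. It lies in $P$, so the left-hand side vanishes. The right-hand side equals

$$2i\,e^{\pi i/p}\sum_{k=1}^m\sin\frac{(2n_k+1)\pi}p .$$

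Every summand is non-negative, because $2n_k<p$. The first is positive: for $p\ge4$ we have $2n_1+1\le 2p/3+1<p$, and for $p=2,3$ we have $n_1=0$. This is a contradiction. ∎

The following lemma is the main step towards Theorem 2.

**Lemma 6.** *If $\Psi$ is not constant, then $\Psi(x_1^dx_2^d,\,x_1^dx_2^{-d})$ is irreducible and is not a binomial, for every $d\ge1$.*

*Proof.* Put $u=y+1/y$ and $f(y)=\phi(u)$. Let $\psi(u,v)$ be the numerator of $(\phi(u)-\phi(v))/(u-v)$, so that $\Psi\doteq\psi(y+1/y,z+1/z)$.

*Step 1: $\psi$ is irreducible.* The solutions $v$ of $\phi(v)=\phi(u)$ are the series $z+1/z$ with $z$ a branch. They form a set $\mathcal B$. Let $\mathcal B_\infty$ consist of the $q$ solutions tending to $\infty$, and let $\mathcal B_P$ and $\mathcal B_R$ consist of those coming from branches with limit in $P$ and in $R$. By Lemmas 3 and 4, each of $\mathcal B_\infty\setminus\{u\}$, $\mathcal B_P$ and $\mathcal B_R$ consists of conjugates over $\mathbb C(u)$. So does $\mathcal B_P\cup\mathcal B_R$ if $\gcd(p,r)>1$.

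Suppose that $\psi$ is reducible. Then it has an irreducible factor with no root in $\mathcal B_\infty$. Let $G$ be any such factor. For $w\in\mathcal B$, let $\Gamma(w)$ be the set of roots of $G(w,v)$. It is a subset of $\mathcal B\setminus\{w\}$ with $\deg_vG$ elements, and $\Gamma(u)$ is $\mathcal B_P$, $\mathcal B_R$ or their union. Call $w$ a *twin* if $\Gamma(w)=\Gamma(u)$.

No element of $\Gamma(u)$ is a twin, since $w\notin\Gamma(w)$. Every $w\in\mathcal B_\infty$ is a twin. Indeed, the roots of $G(w,v)$ then have the same limits as those of $G(u,v)$, and $\Gamma(u)$ contains all elements of $\mathcal B$ with these limits.

Consider the subfield of $\mathbb C(u)$ generated by $\phi$ and the coefficients of $\prod_{v\in\Gamma(u)}(X-v)$. By Lüroth's theorem it is $\mathbb C(h)$ for some $h$, and we may assume $h(\infty)=\infty$. The twins are exactly the solutions of $h(w)=h(u)$. Hence the set of twins is closed under conjugation over $\mathbb C(u)$, and the limits of the twins are the poles of $h$, with multiplicity.

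In particular, $h$ has a pole of order $q$ at $\infty$, as does $\phi$. After an affine change of $h$ we therefore have $\phi=h+S(h)$ with $S(\infty)=0$. Here $S\ne0$, since not every element of $\mathcal B$ is a twin.

If some twin lay outside $\mathcal B_\infty$, then $\gcd(p,r)=1$, and the set of twins would be $\mathcal B_\infty\cup\mathcal B_P$ or $\mathcal B_\infty\cup\mathcal B_R$. Lemma 5(ii) excludes this. So the twins are the elements of $\mathcal B_\infty$, and Lemma 5(i) gives $q=1$.

It follows that $\gcd(p,r)=1$ and that $\psi$ has exactly two irreducible factors $G_P$ and $G_R$. Their sets of roots are $\mathcal B_P$ and $\mathcal B_R$, of sizes $|P|/2$ and $|R|/2$, and either factor may serve as $G$. We have

$$|P|=p-a,\quad a=\gcd(p,r+1),\qquad |R|=r-b,\quad b=\gcd(r,p+1).$$

These sizes differ. Otherwise, assuming $p<r$, the number $b$ would divide both $p-a$ and $p+1$, hence $a+1$. Then $r-p=b-a\le1$, so $b=r=p+1$ and $R=\emptyset$.

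By symmetry, assume $|P|<|R|$, and take $G=G_R$. Let $w\in\mathcal B_P$ have limit $u_0$. The non-zero polynomial $G_P(u_0,v)$ has degree less than $|R|/2$, so it does not vanish at all the points $\zeta'+1/\zeta'$, $\zeta'\in R$. By Lemma 3(b) it vanishes at none of them. Hence $\mathcal B_R\subseteq\Gamma(w)$, and $w$ is a twin outside $\mathcal B_\infty$. This contradiction completes Step 1.

*Step 2: $\Psi$ is irreducible.* By Step 1, the four substitutions $(y,z)\mapsto(y^{\pm1},z^{\pm1})$ permute the irreducible factors of $\Psi$ transitively.

Suppose that $f$ has a finite pole. By Lemma 3(a), one factor is fixed by $z\mapsto1/z$. Since the substitutions commute, all factors are. As $\Psi$ is symmetric in $y$ and $z$, all are fixed by $y\mapsto1/y$ as well. So there is only one factor.

Suppose that $f$ has no finite pole and that $\Psi$ is reducible. By Lemma 4, one factor has precisely the branches $z=\omega y+\cdots$ with $\omega\ne1$. At every place of its function field, $f(y)=f(z)$ gives $\operatorname{ord}z=\pm\operatorname{ord}y$, and the sign is $+$ at the zeros of $y$. So $z/y$ has no pole and is constant. This contradicts $f(\omega y)\ne f(y)$.

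*Step 3.* Let $\mathcal K$ be the function field of the curve $\Psi=0$. By Kummer theory, it suffices to show that if $\rho$ is prime and $y^iz^j$ is a $\rho$-th power in $\mathcal K$, then $\rho$ divides $i$ and $j$. This also shows that $y$ and $z$ are multiplicatively independent modulo constants, which rules out a binomial.

If $f$ has a finite pole, it has a simple one. This gives a place with $(\operatorname{ord}y,\operatorname{ord}z)=(1,0)$, and by symmetry a place with $(0,1)$, so we are done.

Otherwise $q\ge2$, and there are places with orders $(1,1)$ and $(1,-1)$. The only remaining possibility is that $\rho=2$ and $z/y$ is a square in $\mathcal K$. But then $\Psi(t/X,tX)$ would have two irreducible factors, interchanged by $(t,X)\mapsto(-t,-X)$. The points $(0,\eta)$ and $(0,-\eta)$ would lie on different factors, contrary to Lemma 4. ∎

## 4. Proofs of theorems

We write $\langle m\rangle=\langle m\rangle_y=y^{m/2}-y^{-m/2}$.

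**Proof of Theorem 1.** Both sides of (1.1) have leading coefficient $1$. So, by (2.1), the identity is equivalent to

$$A_L=c\,D^-_KD^+_{K'}\quad\text{for some constant }c\ne0.\tag{4.1}$$

Assume the two conditions, and take $L=K\cup(-K')$. As in [1], for each $k\in K\cap K'$ replace the columns $k$ and $-k$ by their sum and difference. Do the same with each pair of rows $v(x_h),v(x_h^{-1})$.

The sum columns, together with the column $0$ if present, vanish in the difference rows. So the matrix is block triangular. Up to constant factors in the columns, its diagonal blocks are the matrices of $D^+_{K'}$ and $D^-_K$. This gives (4.1).

Every symmetric or almost symmetric $L$ arises in this way. Move the centre of symmetry to $0$ and, if necessary, negate $L$ to make the unpaired element positive.

Conversely, assume (4.1). By (2.2), $a_Ta_{T'}$ is a constant multiple of $a_Ka_{K'}$. Apply Theorem B to $\mathfrak{sl}_n$. After possibly negating $L$, we find that $K=T+b$ and $K'=T'+b'$ for some $b,b'$. Comparing degrees gives $b+b'=0$. This is the first condition, and we may take $L=K\cup(-K')$.

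Now put $x_h=y^{h-1/2}$. All three determinants become Vandermonde determinants:

$$A_L=\pm\prod_{s<t}\langle\ell_s-\ell_t\rangle,\qquad D_K^{\pm}\doteq\prod_t(y^{k_t/2}\pm y^{-k_t/2})\prod_{s<t}\langle k_s-k_t\rangle\langle k_s+k_t\rangle .$$

After cancellation, (4.1) yields

$$\prod_{s,t}\langle k_s+k'_t\rangle\doteq\prod_t\langle k_t\rangle\prod_{k'_t\ne0}\frac{\langle2k'_t\rangle}{\langle k'_t\rangle}\prod_{s<t}\langle k_s+k_t\rangle\langle k'_s+k'_t\rangle .$$

The functions $\langle m\rangle$, $m>0$, are multiplicatively independent modulo constants and monomials. To see this, put $y=e^{i\vartheta}$ and consider the smallest positive zero in $\vartheta$. So every $\langle m\rangle$ has the same exponent on both sides. With $\kappa(z)=\sum_t z^{k_t}$ and $\kappa'(z)=\sum_t z^{k'_t}$, this says that

$$\kappa\kappa'=\kappa+\kappa'(z^2)-\kappa'+\tfrac12\big(\kappa^2-\kappa(z^2)\big)+\tfrac12\big(\kappa'^2-\kappa'(z^2)\big).$$

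In terms of $\theta=1+\kappa-\kappa'$, the equation reads $\theta(z)^2=\theta(z^2)$.

If $\theta$ had at least two terms, with largest exponents $i>j$, then $z^{i+j}$ would occur on the left but not on the right. Since $\theta(1)=1$, we get $\theta=z^k$ for some $k$. Thus $\kappa-\kappa'=z^k-1$, which is the second condition. ∎

**Proof of Theorem 2.** Write $(g_1,g_2,g_3)=d\cdot(p,q,r)$. Then $\gcd(p,q,r)=1$, and $p\ne r$ because $L$ is not symmetric. First let $d=1$, and put $y=x_1x_2$ and $z=x_1/x_2$. We have

$$A_L=\langle p+q\rangle_y\langle q+r\rangle_y\langle p\rangle_z\langle r\rangle_z-\langle p\rangle_y\langle r\rangle_y\langle p+q\rangle_z\langle q+r\rangle_z .$$

Indeed, both sides expand to $[p+q+r,q]-[p+q,q+r]+[p,r]$, where

$$[i,j]=(x_1^i-x_1^{-i})(x_2^j-x_2^{-j})+(x_1^j-x_1^{-j})(x_2^i-x_2^{-i}).$$

A number $\zeta$ is a common root of the numerator and the denominator in (3.1) exactly when at least three of the $\zeta^{\ell_t}$ coincide. So their greatest common divisor is $V_L$, and $A_L\doteq V_L(y)V_L(z)\Phi(y,z)$. As $(z-y)(yz-1)\doteq(x_1^2-1)(x_2^2-1)$, we get $Q_\lambda\doteq\Psi(y,z)$.

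For general $d$, both $A_L$ and $B_L$ arise from this case by the substitution $x_i\mapsto x_i^d$. So Lemma 6 proves the theorem unless $\Psi$ is constant.

Finally, $\Psi$ is constant exactly when $q=1$ and $P=R=\emptyset$. This means $q=1$, $p\mid r+1$ and $r\mid p+1$. For $p<r$ the solutions are $(p,r)=(1,2)$ and $(2,3)$. ∎

**Proof of Theorem 3.** For a Laurent polynomial $F$, let $F_k(x_1,\dots,x_k)$ be obtained by taking successively the coefficients of the highest powers of $x_n,x_{n-1},\dots,x_{k+1}$. Leading monomials refer to the corresponding lexicographic order. The maps $F\mapsto F_k$ and $F\mapsto F^{\rm top}$ are multiplicative. We have $(A_L)_k=\pm A_{L_k}$, where $L_k$ consists of the middle $2k$ elements of $L$.

The leading monomial of $A_L$ has maximal total degree, so the same is true for each divisor $F$ of $A_L$. Hence $(F_k)^{\rm top}=(F^{\rm top})_k$ for such $F$. We regard $F_2^{\rm top}$, up to a monomial, as a polynomial in $X=x_1/x_2$, and call it the *edge polynomial* of $F$. The edge polynomials of $A_L$ and $B_L$ are $(X^p-1)(X^r-1)$ and $V_L$.

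*Step 1: the main factor.* By hypothesis, $V_{L_2}$ has no root of order $p$ or $r$. So $Q=A_{L_2}/B_{L_2}$ is not a monomial. By Theorem 2 it is irreducible and is not a binomial.

Hence exactly one irreducible factor $F$ of $A_L$ satisfies $Q\mid F_2$, and $F$ does not divide $B_L$. Any other irreducible factor $\tilde F$ satisfies $\tilde F_2\mid B_{L_2}$, so its edge polynomial has no root of order $p$ or $r$.

Let $e$ and $e'$ be the greatest common divisors of the differences of $T$ and of $T'$, and write

$$a_T=M\prod_{i<j}(x_i^e-x_j^e),\qquad a_{T'}=M'\prod_{i<j}(x_i^{e'}-x_j^{e'}).$$

Since $p\nmid g_{n-2}$, we have $e<p$. So $M_2\doteq(X^p-1)/(X^e-1)$ has roots of order $p$. By Theorem A, $M$ is irreducible. By (2.2), it divides the top component of some irreducible factor of $A_L$, and this factor must be $F$. The same holds for $M'$. Since $p\ne r$, we have $M\not\doteq M'$, and therefore $MM'\mid F^{\rm top}$.

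Permuting the variables in $F$ gives an irreducible factor of $A_L$ whose top component is divisible by $M$. Inverting $x_1$ in $F$ gives an irreducible factor $\tilde F$ with $Q\mid\tilde F_2$. In both cases we recover $F$. So, up to $\doteq$, the factor $F$ is invariant under all permutations and inversions of the variables. The same is then true of

$$G=A_L/(B_LF).$$

We must show that $G$ is a monomial. We know that

$$(B_L)_2\,G_2\ \big|\ B_{L_2},\qquad B_L^{\rm top}G^{\rm top}\ \Big|\ \prod_{i<j}(x_i^e-x_j^e)(x_i^{e'}-x_j^{e'}).\tag{4.2}$$

*Step 2: $G^{\rm top}$ is a monomial.* If not, then by (4.2) and symmetry it has a factor $x_1-\zeta x_2$. After possibly negating $L$, we have $\zeta^e=1$. Let $\gamma$ be the value of $\zeta^\ell$ on $T$, and let

$$E=\{\ell\in L:\zeta^\ell\ne\gamma\}\subseteq L\setminus T.$$

If $|E|\le1$, then $\zeta$ has the same multiplicity in $V_L$ as in $(X^e-1)(X^{e'}-1)$, contrary to (4.2). So $|E|\ge2$. On the other hand, $V_{L_2}(\zeta)=0$ by (4.2), so $|E\cap L_2|\le1$. We can therefore choose $k\ge3$ with $|E\cap L_k|=2$.

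By (2.2), $A_{L_k}^{\rm top}$ is a product of two alternants. The one for the upper half of $L_k$ is divisible by $x_1-\zeta x_2$ only once, because $X^p-1$ is squarefree. The one for the lower half is not divisible by it, because $\zeta^\ell$ is not constant on that half. As $x_1-\zeta x_2$ divides $G_k^{\rm top}$, it does not divide $F_k^{\rm top}$.

Denote the substitution $x_1=\zeta x_2$ by a star. We have just shown that $(F_k^*)^{\rm top}=(F_k^{\rm top})^*$. Consequently

$$M_k^*\ \big|\ (A_{L_k}^*)^{\rm top}.\tag{4.3}$$

The row operations of Lemma 1 produce two rows supported on $E\cap L_k=\{i,j\}$. Their minor is

$$\beta(x_2)=(\zeta^i-\gamma)(\zeta^{-j}-\gamma^{-1})x_2^{i-j}-(\zeta^j-\gamma)(\zeta^{-i}-\gamma^{-1})x_2^{j-i}\neq0,$$

and $A_{L_k}^*=\pm\beta(x_2)A_{L_k\setminus E}(x_2,\dots,x_k)$. So, up to $\doteq$, the right-hand side of (4.3) is a product of two alternants in $x_2,\dots,x_k$.

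Take leading coefficients in $x_k,\dots,x_4$ in (4.3). The right-hand side becomes a product of two binomials in $Y=x_3/x_2$, whose roots are roots of unity. On the left, l'Hôpital's rule replaces the first row of the alternant by $(\ell x_2^\ell)$. With $g=g_{n-2}$, the left-hand side becomes, up to $\doteq$,

$$\frac{pY^{p+g}-(p+g)Y^p+g}{(Y^e-1)^2}.$$

Hence all roots of this numerator have modulus $1$. Their product has modulus $g/p$, so $g=p$. This contradicts the hypothesis.

*Step 3: $G$ is a monomial.* Multiply $G$ by a monomial, allowing half-integer exponents, so that it becomes invariant up to sign under permutations and inversions of the variables. By Step 2, its leading monomial is $(x_1\cdots x_n)^m$ for some $m\ge0$. If $m=0$, then $G$ is constant. Suppose that $m>0$.

Let $\delta_k$ be the greatest common divisor of the differences of $L_k$, so that $\delta_n=d$. By (4.2), the $2m$ non-zero roots of $G_1$ are distinct elements of $U_{2\delta_2}\setminus U_{2d}$. Let $k$ be minimal such that some root $\eta$ of $G_1$ lies outside $U_{2\delta_k}$. Then $3\le k\le n$ and

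$$m<\delta_{k-1}.\tag{4.4}$$

Put $w=\max L_{k-1}-\min L_{k-1}$. We estimate in two ways the exponent $\varepsilon$ of $x_{k-1}$ in the leading monomial of $A_{L_k}|_{x_1=\eta}$.

The function $\eta^{2\ell}$ is constant on $L_{k-1}$ but not on $L_k$. So subtracting a multiple of $v(\eta^{-1})$ from $v(\eta)$ leaves a non-zero row supported in the two extreme columns. Expanding along this row writes $A_{L_k}|_{x_1=\eta}$ as a non-trivial linear combination of two determinants. Their columns are indexed by $L_k$ without its largest element and by $L_k$ without its smallest element.

In the leading monomials of these two determinants, the exponent of $x_j$, for $j\geq2$, is the diameter of $L_j$ without its largest, respectively smallest, element. For $j=2$ these exponents are $q+r$ and $p+q$, which differ. So the leading terms do not cancel. Hence $A_{L_k}|_{x_1=\eta}\ne0$, and $\varepsilon\le w-\delta_{k-1}$.

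Now write $A_{L_k}=G_kH$. The exponent of $x_{k-1}$ in the leading monomial of $H$ is $w-m$. Since $A_{L_1}=x_1^q-x_1^{-q}$ has simple roots, $H_1(\eta)\ne0$. So this exponent is unchanged by setting $x_1=\eta$. The corresponding exponent for $G_k|_{x_1=\eta}$ is non-negative, by the symmetry $x_{k-1}\mapsto x_{k-1}^{-1}$. Hence $\varepsilon\ge w-m$.

The two estimates contradict (4.4). Thus $G$ is a monomial, and $Q_\lambda\doteq F$ is irreducible. ∎

## 5. Combinatorial interpretation

The polynomial $s_\lambda(\mathbf x,\bar{\mathbf x})$ is a generating function for the rhombus tilings of a trapezoid of height $2n$ with dents at the positions $L$ along its base (see [2, §2.1]). For self-complementary $\lambda$ this region has an axis of symmetry, on which the bijective proof in [2] relies.

By Theorem 1, exactly one further arrangement of dents leads to an identity (1.1). In it, $2n-1$ dents are placed symmetrically and the last dent is placed anywhere. The even orthogonal factor does not depend on the position of this last dent. Setting $x_i=1$ factorizes the number of tilings. For example, (1.2) gives $280=14\cdot20$.

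## 6. More factorizations?

Theorem 1 lists all identities of the form (1.1). For arbitrary factors, the natural complete statement is the following.

**Conjecture.** *If $L$ is neither symmetric nor almost symmetric, then $Q_\lambda$ is irreducible.*

Theorem 2 proves this for $n=2$, since its exceptional shapes are almost symmetric. For $n\ge3$, Theorem 3 proves it on a set of density one, and we have not been able to prove it for the other shapes. For these, the four middle elements of $L$ need not force $M$ and $M'$ into the same irreducible factor, so Step 1 of the proof of Theorem 3 would have to be replaced.
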